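\documentclass[11pt,reqno,oneside]{amsart}
\usepackage[a4paper,total={6in,9.1in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Sp}{\mathbb S^1}
\newcommand{\e}{\varepsilon}
\newcommand{\g}{\gamma}
\newcommand{\p}{\partial}
\newcommand{\ii}{\mathrm i}
\newcommand{\E}{\mathcal E}
\newcommand{\Lo}{\mathcal L}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\dH}{d_{\mathcal H}}
\newcommand{\sd}{\mathsf d}
\newcommand{\sn}{\mathsf n}
\DeclareMathOperator{\dvg}{div}
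\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Optimal stability for polygonal medium scatterers]{Optimal stability for a convex polygonal medium scatterer from a single far-field pattern}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the recovery of a convex polygon $D$ from one far-field pattern for the equation $\dvg(\sigma\nabla u)+k^2qu=0$, where $\sigma$ jumps across $\p D$. For an unknown bounded $q$ and non-degenerate corner singularities, Liu and Tsou proved a double-logarithmic stability estimate. We obtain the modulus $(\ln|\ln\e|/|\ln\e|)^{\beta}$ with an explicit $\beta>2$, and we show that this exact modulus is attained for equiangular polygons. When $q$ is constant in $D$, we remove the non-degeneracy assumption and prove that one plane wave determines the polygon and both material constants with Lipschitz stability.
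\end{abstract}

\maketitle

\section{Introduction}

\subsection{Mathematical setup and physical meaning}

Fix $k>0$ and a solution $u^i$ of $\Delta u^i+k^2u^i=0$ in $\R^2$. A medium scatterer $(D;\g,q)$ consists of an open convex polygon $D$, a positive constant $\g\ne1$, and a function $q\in L^\infty(\R^2)$ with $\im q\ge0$ and $q=1$ outside $D$. Put $\sigma=1+(\g-1)\chi_D$. The total field $u\in H^1_{loc}(\R^2)$ solves
\begin{equation}\label{eq:sys}
\begin{cases}
\Lo u:=\dvg(\sigma\nabla u)+k^2qu=0&\text{in }\R^2,\\
r^{1/2}(\p_r-\ii k)(u-u^i)\to0&\text{as }r=|x|\to\infty .
\end{cases}
\end{equation}
Its far-field pattern $u_\infty\in L^2(\Sp)$ is defined by
\[
u(x)=u^i(x)+r^{-1/2}e^{\ii kr}u_\infty(x/r)+O(r^{-3/2}).
\]

The system models a polarized electromagnetic wave that meets a penetrable cylinder with cross section $D$. Depending on the polarization, $1/\sigma$ and $q$ are the permittivity and the permeability, or the other way round. We ask how accurately $D$ is determined when $u_\infty$ is known up to an error $\e$ for one fixed $u^i$, while $\g$ and $q$ are unknown.

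\subsection{Main results and relation to earlier studies}

Liu and Tsou \cite[Theorems 1.1 and 2.5]{LT} assumed that the leading singularity of the total field is present at every vertex. They proved
\begin{equation}\label{eq:LT}
\dH(D,D')\le C(\ln|\ln\e|)^{-\beta_0}
\end{equation}
for some $\beta_0>0$, where $\dH$ is the Hausdorff distance. Our results are summarized below. The full statements are Theorems \ref{th:log}, \ref{th:opt} and \ref{th:lip}.

\begin{theorem}\label{th:summary}
Let $(D;\g,q)$ and $(D';\g',q')$ be admissible scatterers such that $\|u_\infty-u'_\infty\|_{L^2(\Sp)}\le\e$, with $\e$ small.
\begin{enumerate}
\item Under the non-degeneracy assumption of \cite{LT}, there is an explicit $\beta>2$ such that
\[
\dH(D,D')\le C\Big(\frac{\ln|\ln\e|}{|\ln\e|}\Big)^{\beta}.
\]
\item This modulus is optimal for equiangular polygons, including the value of $\beta$ and the factor $\ln|\ln\e|$.
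\item If $q$ and $q'$ are constant in $D$ and $D'$, and $u^i$ is a plane wave, then with no assumption on the corner singularities
\[
\dH(D,D')+|\g-\g'|+\big|q|_D-q'|_{D'}\big|\le C\e .
\]
\end{enumerate}
\end{theorem}

The method behind \eqref{eq:LT} goes back to Bl{\aa}sten and Liu \cite{BL}, who treated $\sigma\equiv1$. The recent estimate of Tsou \cite{T} for polyhedral conductivity inclusions is also double-logarithmic. We know of no earlier improvement of \eqref{eq:LT}, and of no lower bound for this problem.

When $\sigma\equiv1$, uniqueness holds without any condition on the field \cite{EH}. When $\sigma$ jumps, corners need not scatter, and the results of Cakoni and Xiao \cite{CX,X} exclude certain behaviours of the field at the vertices. Special situations were treated by Ikehata \cite{I} (equal wave speeds, $q=\g$) and by Xiang and Hu \cite{XH} (gratings with right angles). To our knowledge, the uniqueness contained in (3) is new for general angles and constants. For the conductivity equation, Friedman and Isakov \cite{FI} determined a convex polygon far from the outer boundary by one measurement, and Hanke \cite{Han} proved Lipschitz stability for polygons from two measurements. Harrach \cite{Har} recently proved uniqueness for piecewise polynomial conductivities from one generic current. In (3) the incident wave is prescribed in advance.

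For (1) we replace the chains of three-ball inequalities in \cite{BL,LT} by a single maximum principle in the exterior of a corner. We then compare the singular expansions of the two fields. For (2) we dilate the polygon and compensate by a bounded change of $q$. That change comes from the duality between Runge approximation and unique continuation (cf.\ \cite{RS}). For (3) we combine the rotation argument of Friedman and Isakov with Vekua's representation \cite{V} and reflection by Volterra equations in the manner of Lewy \cite{L}. The final passage from injectivity of a map and of its derivative to a Lipschitz estimate is standard \cite{B,Han}.

Section \ref{sec:setup} contains the corner expansion and the precise statements. Sections \ref{sec:prop} and \ref{sec:local} prove (1), Section \ref{sec:opt} proves (2), and Section \ref{sec:hom} proves (3).

\section{Geometrical setup and main results}\label{sec:setup}

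Unless stated otherwise, $C,c>0$ depend only on the {\it a-priori} parameters of Definition~\ref{def:class}. We identify $\R^2$ with $\C$.

\subsection{The singular expansion at a corner}

We first recall the regularity at an open edge, say $\{x_2=0\}$ with $D$ on the side $x_2>0$. There $u(x_1,x_2)-u(x_1,-x_2)$ has zero Dirichlet data and $\g u(x_1,x_2)+u(x_1,-x_2)$ has zero Neumann data. Standard boundary estimates therefore bound $\nabla u$ locally by $\|u\|_{L^2}+\|\dvg(\sigma\nabla u)\|_{L^\infty}$. If $q$ is constant in $D$, solutions of $\Lo u=0$ obey similar estimates of every order, and they are analytic up to the open edge from either side \cite{MN}.

Let $x_c$ be a vertex with angle $a$, and let $(r,\theta)$ be polar coordinates at $x_c$. Let $0=\eta_0^2<\eta_1^2\le\eta_2^2\le\cdots$, $\eta_j\ge0$, be the periodic eigenvalues of $-\sigma^{-1}\p_\theta\sigma\p_\theta$. Let $\phi_j$ be real eigenfunctions, orthonormal in $L^2(\sigma\,d\theta)$. The transmission conditions show that the positive $\eta_j$ are the positive roots of
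\begin{equation}\label{eq:eta}
\sin^2(\pi\eta)=\Big(\frac{\g-1}{\g+1}\Big)^2\sin^2\big((\pi-a)\eta\big).
\end{equation}
No root lies in $\frac12+\mathbb Z$. The $\eta_j$ are continuous in $\g$ and equal $0,1,1,2,2,3,\dots$ for $\g=1$. Moreover, the left side of \eqref{eq:eta} is smaller than the right side at $\eta=1$, and larger at $\frac12$ and $\frac32$. Hence
\[
\tfrac12<\eta_1<1<\eta_2<\tfrac32<\eta_3\le\eta_4<\tfrac52<\eta_5 .
\]
We write $\eta=\eta_1$. By compactness, $\eta\le\eta_M<1$ on the admissible class. Outside $D$ we have $\phi_j=A_j\cos(\eta_j\theta+\theta_j)$. For $1\le j\le4$, the normalization and the continuity of $(\phi_j,\sigma\phi_j')$ give $c\le|A_j|\le C$.

Put $\rho_0=\min\{1,R,l\cos(a_M/2)\}$ and $\rho_1=\rho_0/20$. Then $D\cap B(x_c,\rho_0)$ is a sector. Corner expansions are classical (see \cite{BFI} and \cite[Section 2.1]{LT}). In the following version the higher coefficients depend on the scale, which keeps logarithms out of the remainder.

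\begin{lemma}\label{lem:corner}
Let $u\in H^1(B(x_c,\rho_0))$ satisfy $\dvg(\sigma\nabla u)=\sigma f$ with $|u|+|f|\le1$. There is a number $K$, linear in $u$, with $|K|\le C$ and the following property. For every $0<s\le\rho_1$ there are $c_2,c_3,c_4$ with $|c_j|s^{\eta_j}\le Cs$ such that
\[
u=u(x_c)+Kr^\eta\phi_1+\sum_{j=2}^4c_jr^{\eta_j}\phi_j+\mathcal R,\qquad
|\mathcal R|+s|\nabla\mathcal R|\le Cs^2\quad\text{for }\tfrac s2\le r\le10s .
\]
In particular, $|u-u(x_c)|\le Cr^\eta$ and $|\nabla(u-Kr^\eta\phi_1)|\le C$ for $r\le\rho_1$.
\end{lemma}

\begin{proof}
Write $u=\sum u_j(r)\phi_j$ and $f=\sum f_j(r)\phi_j$. Then $u_j''+u_j'/r-\eta_j^2u_j/r^2=f_j$, and $u_j$ is bounded. So $u_0\phi_0=u(x_c)+O(r^2)$, and for $j\ge1$
\[
u_j(r)=k_jr^{\eta_j}-\frac1{2\eta_j}\int_0^{\rho_0}\min\Big(\frac rt,\frac tr\Big)^{\eta_j}f_j(t)\,t\,dt .
\]
Taking $r=\rho_0$ and using Minkowski's inequality gives $\sum|k_j|^2\rho_0^{2\eta_j}\le C$. In the same way,
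\[
\Big(\sum_{j\ge5}|u_j(r)|^2\Big)^{1/2}\le Cr^{5/2}+C\int_0^{\rho_0}\min\Big(\frac rt,\frac tr\Big)^{5/2}t\,dt\le Cr^2 .
\]
Define
\[
K=k_1-\frac1{2\eta}\int_0^{\rho_0}t^{1-\eta}f_1\,dt,\qquad
c_j=k_j-\frac1{2\eta_j}\int_{20s}^{\rho_0}t^{1-\eta_j}f_j\,dt .
\]
The bound on $c_j$ holds because $\eta_j>1$. We obtain $\|\mathcal R(r,\cdot)\|_{L^2(d\theta)}\le Cs^2$ for $r\le20s$. Since $\dvg(\sigma\nabla\mathcal R)=\sigma f$, the interior and edge estimates, rescaled by $s$, give the pointwise bounds.
\end{proof}

We call $K$ the singularity coefficient of $u$ at $x_c$. Up to the normalization of $\phi_1$, it is the coefficient used in \cite{LT}.

\subsection{Admissible scatterers and statement of the theorems}

\begin{definition}\label{def:class}
A scatterer $(D;\g,q)$ belongs to the admissible class $\mathcal D$ if:
\begin{enumerate}
\item $D\subset B_R$, its angles lie in $[a_m,a_M]\subset(0,\pi)$, and its edges have length at least $l>0$;
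\item $0<\g_m\le\g\le\g_M$ and $|\g-1|\ge\g_0>0$;
\item $\|q\|_{L^\infty}\le\mathcal Q$.
\end{enumerate}
The {\it a-priori} parameters are $k,R,a_m,a_M,l,\g_m,\g_M,\g_0,\mathcal Q$. The subclass in which $q$ is constant in $D$ is denoted by $\mathcal D_0$.
\end{definition}

This is the class of \cite{LT}, where the gap $\g_0$ enters through the bound $\eta_M<1$. Let $f\in L^2$ be supported in $B_{2R}$. The solution of $\Lo u=f$ with $u-u^i$ radiating satisfies
\begin{equation}\label{eq:forward}
\|u-u^i\|_{H^1(B_{8R})}+\|u-u^i\|_{L^\infty(B_{8R})}\le C\big(\|u^i\|_{H^2(B_{2R})}+\|f\|_{L^2}\big).
\end{equation}
For one scatterer this is the usual well-posedness combined with local boundedness of solutions. The constant is uniform by the standard contradiction argument. Indeed, every sequence in $\mathcal D$ has a subsequence along which $\sigma$ converges almost everywhere and $q$ converges weakly-$*$, with limit in $\mathcal D$.

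Fix $S\ge\|u^i\|_{H^2(B_{2R})}$ and put
\begin{equation}\label{eq:Nbeta}
N=\frac{\ln(S/\e)}{\ln\ln(S/\e)},\qquad
\beta=\beta(D,\g)=\min_{\text{vertices of }D}\,(3-\eta)\Big(2-\frac a\pi\Big).
\end{equation}
Note that $\beta\ge(3-\eta_M)(2-a_M/\pi)>2$.

\begin{theorem}\label{th:log}
Let $(D;\g,q),(D';\g',q')\in\mathcal D$ have total fields $u,u'$. Suppose that all singularity coefficients of $u$ and $u'$ have modulus at least $K_m>0$. There is $\e_0>0$, depending only on the {\it a-priori} parameters and $S/K_m$, such that $\|u_\infty-u'_\infty\|_{L^2(\Sp)}\le\e\le\e_0S$ implies
\begin{equation}\label{eq:main}
\dH(D,D')\le C\frac S{K_m}N^{-\beta}.
\end{equation}
In particular, $\dH(D,D')\le C(S/K_m)(\ln(S/\e))^{-2}$.
\end{theorem}

\begin{theorem}\label{th:opt}
Let $(D;\g,q)\in\mathcal D_0$ have equal angles, and let its total field $u$ have no zero in $\overline D$. Assume that either $\im q>0$ in $D$, or $q$ and $u$ are real. For every $\delta_0>0$ there is $c_0>0$ such that, for all small $\e$, there is a scatterer $(D';\g,q')$ whose total field for the same incident wave satisfies
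\[
\|u_\infty-u'_\infty\|_{L^2(\Sp)}\le\e,\qquad \dH(D,D')\ge c_0N^{-\beta}.
\]
Here $D'\supset D$ is a dilate of $D$ that tends to $D$ as $\e\to0$, and $\big|q'-q|_D\big|\le\delta_0$ in $D'$. The function $q'$ is real in the second case. Corresponding singularity coefficients of $u$ and $u'$ differ by at most $\delta_0$.
\end{theorem}

Proposition \ref{prop:example} provides real examples with non-zero singularity coefficients for every equiangular shape and every $\g\neq1$. Thus \eqref{eq:main} is attained. For regular $m$-gons, $\beta\to2$ as $m\to\infty$. So $2$ is the best power of the logarithm that is valid for all admissible classes.

\begin{theorem}\label{th:lip}
Let $(D;\g,q),(D';\g',q')\in\mathcal D_0$.
\begin{enumerate}
\item If $u_\infty=u'_\infty\not\equiv0$, then $(D;\g,q)=(D';\g',q')$.
\item If $u_\infty\equiv0$, then $\nabla u^i$ vanishes at every vertex of $D$.
\item Suppose that no member of $\mathcal D_0$ has zero far-field pattern. By \textup{(2)}, this holds for every plane wave. Then
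\[
\dH(D,D')+|\g-\g'|+\big|q|_D-q'|_{D'}\big|\le C\|u_\infty-u'_\infty\|_{L^2(\Sp)},
\]
where $C$ depends only on the {\it a-priori} parameters and $u^i$.
\end{enumerate}
\end{theorem}

\begin{remark}
Neither $K_m>0$ in Theorem \ref{th:log} nor $u_\infty\not\equiv0$ in Theorem \ref{th:lip} can be omitted. If $q|_D=\g$ and $u^i=\cos kx_1$, every rectangle $(0,\pi/k)\times(0,L)$ is invisible; see \cite{CV} for examples of this kind. The constant in Theorem \ref{th:lip} comes from compactness and is not explicit. We do not claim that $\beta$ is optimal for each individual polygon with unequal angles.
\end{remark}

\section{Propagation of smallness in a sector}\label{sec:prop}

In this section and the next, $w=u-u'$ with $u,u'$ as in Theorem \ref{th:log}. By linearity we take $S=1$. We write $\E(v)=(|\nabla v|^2+k^2|v|^2)^{1/2}$. The first estimate is of a well-known type (cf.\ \cite{Bu}).

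\begin{proposition}\label{prop:far}
For small $\e$, we have $\E(w)\le Ce^{-cN}$ on $\{2R\le|x|\le6R\}$.
\end{proposition}

\begin{proof}
Outside $B_R$ we have $w=\sum w_nH^{(1)}_n(kr)e^{\ii n\theta}$. The far-field bound gives $|w_n|\le C\e$, and \eqref{eq:forward} gives $|w_nH_n^{(1)}(kR)|\le C$. For $n\ne0$ and $t$ in a compact subset of $(0,\infty)$, $|H_n^{(1)}(t)|$ is comparable to $(|n|-1)!\,(2/t)^{|n|}$ \cite[Chapter 3]{CK}. A derivative costs a factor $C|n|$. So the terms with $|n|\le N/2$ contribute at most $C\e(CN)^{N/2+1}\le C\e^{1/3}$. The others contribute at most $C\sum_{n>N/2}n2^{-n}$.
\end{proof}

\begin{lemma}\label{lem:sub}
If $\Delta v+k^2v=0$ in a planar domain, then $\ln\E(v)+k^2|x|^2/8$ is subharmonic or identically $-\infty$.
\end{lemma}

\begin{proof}
Let $v$ be real and put $E=\E(v)^2$. The Hessian of $v$ has eigenvalues $-k^2v/2\pm t$ with $t\ge0$. Hence $\Delta E=4t^2-k^4v^2$ and $|\nabla E|\le(2t+k^2|v|)|\nabla v|$. It follows that
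\[
E\Delta E-|\nabla E|^2+k^2E^2\ge k^2\big(2t|v|-|\nabla v|^2\big)^2\ge0 .
\]
Thus $\Delta\ln E\ge-k^2$ where $E>0$, which proves the real case. The complex case follows because a sum of functions with subharmonic logarithms has a subharmonic logarithm.
\end{proof}

\begin{proposition}\label{prop:sector}
Let $\Sigma$ be an open sector with vertex in $B_{2R}$, at positive distance from $D\cup D'$. Choose a complex coordinate $z$ in which $\Sigma=\{|\arg z|<b\}$. Assume $\pi/2\le b<\pi$ and put $\lambda=\pi/(2b)$. Let $0<s_0\le\rho_1$ and $A\ge1$ be such that
\[
\E(w)\le A|z|\quad\text{on }\overline\Sigma\cap\{s_0\le|z|\le\rho_1\}.
\]
Then
\[
\E(w)\le CA|z|\,e^{-cN|z|^\lambda}\quad\text{for }|\arg z|\le\pi/4,\quad 4s_0\le|z|\le R .
\]
\end{proposition}

\begin{proof}
On $\Sigma\cap\{s_0<|z|<4R\}$ consider the harmonic function
\[
\psi=\re\big(\zeta+\zeta^2-2t^2/\zeta\big),\qquad \zeta=(z/4R)^\lambda,\quad t=(s_0/4R)^\lambda .
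\]
We have $\re\zeta\ge0$ and $|\zeta|\le1$. Hence $\psi\le2$ and $\psi\le3\re\zeta-|\zeta|^2$. Also $\psi\le0$ on the two sides and on the arc $|z|=s_0$.

Let $\Omega=\{\psi>0\}$. At points of $\Omega$ with $|z|\ge\rho_1$ we have $\re\zeta\ge c$. Such points are at distance at least $c$ from $\p\Sigma$, so $\E(w)\le C$ there by \eqref{eq:forward} and interior estimates. Therefore $\E(w)\le CA|z|$ on all of $\overline\Omega$.

On $\p\Omega$, either $\psi=0$, or $|z|=4R$ and Proposition \ref{prop:far} applies. So for a small $c>0$ the subharmonic function
\[
\ln\E(w)+k^2|x|^2/8-\ln|z|+cN\psi
\]
is at most $\ln(CA)$ on $\p\Omega$, and hence in $\Omega$. At the points in the statement, $|\zeta|\ge2t$ and $|\arg\zeta|\le\pi/4$. There $\psi\ge\frac12\re\zeta\ge c|z|^\lambda$.
\end{proof}

\section{Local analysis and proof of the logarithmic estimate}\label{sec:local}

\subsection{Two auxiliary lemmas}

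Let $h=\dH(D,D')$. We may assume $h>0$.

\begin{lemma}\label{lem:geo}
\textup{(1)} After interchanging $D$ and $D'$ if necessary, there are a vertex $x_c$ of $D$ and a unit vector $\nu$ such that the half-plane $\{(x-x_c)\cdot\nu>0\}$ misses $D$ and has distance $h$ from $D'$.

\textup{(2)} There are vertices $x_c$ of $D$ and $x_c'$ of $D'$ with $h\le|x_c-x_c'|\le Ch$.
\end{lemma}

\begin{proof}
The distance to a convex set is a convex function. So we may assume that $h=\dist(x_c,D')$ for a vertex $x_c$ of $D$. Let $x_c-h\nu$ be the nearest point of $\overline{D'}$. Then $(x-x_c)\cdot\nu\le-h$ on $D'$, and hence $(x-x_c)\cdot\nu\le0$ on $D$. This proves (1).

Let $\nu_0$ be the outer unit bisector at $x_c$, and let $x_c'$ be a vertex of $D'$ that maximizes $x\cdot\nu_0$. Then $x_c'\cdot\nu_0\ge x_c\cdot\nu_0-h$. Choose $y\in\overline D$ with $|y-x_c'|\le h$. We get $|x_c-y|\cos(a_M/2)\le(x_c-y)\cdot\nu_0\le2h$. This proves (2), which is symmetric in $D$ and $D'$.
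\end{proof}

\begin{lemma}\label{lem:powers}
Let $\Pi(y)=\sum_{j=0}^8b_jy^{m_j}$, where $m_j\in[-2,2]$ and $|m_0-m_j|\ge\frac12$ for $j\ge1$. Then, for $s>0$ and with an absolute constant,
\[
|b_0|s^{m_0}+\sup\big\{|\Pi(y)|:\tfrac s2\le|y|\le10s,\ |\arg y|\le2\pi\big\}\le C\sup_{|y-6s|\le s}|\Pi(y)| .
\]
\end{lemma}

\begin{proof}
Scale to $s=1$ and put $y=e^\tau$. By Cauchy's estimates, the right side controls the $\tau$-derivatives of $\Pi$ of order at most $8$ at $\tau=\ln6$. The differential equation $\prod_{j=0}^8(\p_\tau-m_j)\Pi=0$ has bounded coefficients, and this bounds the supremum on the left. Applying $\prod_{j=1}^8(\p_\tau-m_j)$ at $\tau=\ln6$ bounds $b_0$.
\end{proof}

\subsection{Proof of Theorem \ref{th:log}}

\emph{Step 1: a rough bound.} Take $x_c$ and $\nu$ from Lemma \ref{lem:geo}(1), and put $s=N^{-1/2}$. On the half-plane $\Sigma=\{(x-x_c)\cdot\nu>s\}$, interior estimates give $\E(w)\le C/s$ within $B_{6R}$. Apply Proposition \ref{prop:sector} with vertex $x_c+s\nu$, $s_0=s$ and $A=Cs^{-2}$. At the point $x_c+5s\nu$ it gives $|\nabla w|\le Cs^{-1}e^{-c\sqrt N}\le C$.

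At the same point $|\nabla u'|\le C/h$ by interior estimates, while $|\nabla u|\ge cK_ms^{\eta-1}-C$ by Lemma \ref{lem:corner}. Hence
\begin{equation}\label{eq:rough}
h\le CK_m^{-1}N^{-(1-\eta_M)/2}.
\end{equation}

\emph{Step 2: the difference of the two expansions.} Restore the original labelling, and take $x_c,x_c'$ from Lemma \ref{lem:geo}(2). Let $a,\eta,K$ refer to $x_c$. Translate the infinite exterior sector of $D$ at $x_c$ along the outer bisector by $2h/\sin(a/2)$, and call the result $\Sigma$. It has distance at least $2h$ from $D$, and so at least $h$ from $D'$. Let $z$ be the coordinate of Proposition \ref{prop:sector}. Here $1/\lambda=2-a/\pi$. Set
\[
s_0=\max\{h^{1/2},MN^{-1/\lambda}\},
\]
where $M\ge1$ will depend only on the {\it a-priori} parameters. By \eqref{eq:rough}, if $\e_0$ is small, then $s_0\le\rho_1$ and both vertices lie in $\{|z|\le s_0/100\}$.

Put $y=z-z(x_c')$ and $\xi=z(x_c)-z(x_c')$. For $s_0\le s\le\rho_1$ let $\Sigma_s=\overline\Sigma\cap\{s\le|z|\le8s\}$. This connected set lies outside both polygons. Lemma \ref{lem:corner} gives
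\[
\p_zw=\sum_{j=1}^4\alpha_j(y-\xi)^{\eta_j-1}-\sum_{j=1}^4\alpha'_jy^{\eta'_j-1}+O(s)\quad\text{on }\Sigma_s,
\]
where $c|K|\le|\alpha_1|\le C$ and $|\alpha_j|s^{\eta_j-1}\le C$ for $j\ge2$. Since $|\xi|\le Ch\le Cs^2$, Taylor expansion in $\xi$ gives $\p_zw=\Pi(y)+O(s)$ on $\Sigma_s$, with
\[
\Pi(y)=(1-\eta)\alpha_1\xi\,y^{\eta-2}+\sum_{j=1}^4\big(\alpha_jy^{\eta_j-1}-\alpha'_jy^{\eta'_j-1}\big).
\]
The first exponent is less than $-1$, and all the others exceed $-\frac12$. So Lemma \ref{lem:powers} applies. The same reasoning applies to $\overline w$. With $\Delta_s=\{|y-6s|\le s\}$ we obtain
\begin{equation}\label{eq:local}
K_mhs^{\eta-2}+\sup_{\Sigma_s}\E(w)\le Cs+C\sup_{\Delta_s}\E(w).
\end{equation}
Here $|w|$ has been estimated by integrating $\nabla w$ within $\Sigma_s$, starting from $\Delta_s$.

\emph{Step 3: absorption.} Let $A$ be the least number in $[1,\infty)$ such that $\E(w)\le A|z|$ on $\overline\Sigma\cap\{s_0\le|z|\le\rho_1\}$. For $s\ge s_0$ we have $Ns^\lambda\ge\sqrt M$. Proposition \ref{prop:sector} therefore gives $\sup_{\Delta_s}\E(w)\le CAse^{-c\sqrt M}$. Using \eqref{eq:local} for all $s\in[s_0,\rho_1]$, we find
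\[
A\le C+CAe^{-c\sqrt M},
\]
with constants independent of $M$. Fix $M$ so that $Ce^{-c\sqrt M}\le\frac12$. Then $A\le C$, and \eqref{eq:local} at $s=s_0$ gives
\[
K_mh\le Cs_0^{3-\eta}.
\]
If $s_0=h^{1/2}$, this says $K_m\le Ch^{(1-\eta_M)/2}$, which contradicts \eqref{eq:rough} for small $\e_0$. Hence $s_0=MN^{-(2-a/\pi)}$, and \eqref{eq:main} follows. \qed

\section{Optimality of the logarithmic estimate}\label{sec:opt}

Let $(D;\g,q)$ be as in Theorem \ref{th:opt}. In this section, constants may depend on this scatterer and on $u^i$. A translation multiplies all far-field patterns by the same unimodular function. So we may assume $0\in D$ and, after enlarging $R$, that $2D\subset B_R$. For a large integer $n$ and $0<\delta\le1$ put
\[
\lambda=\frac\pi{2\pi-a},\qquad r_0=n^{-1/\lambda},\qquad h=\delta r_0^{3-\eta}=\delta n^{-\beta},\qquad D'=(1+h)D .
\]
Let $\sigma',\tilde q$ be the dilated coefficients and $\Lo'=\dvg\sigma'\nabla+k^2\tilde q$. Let $G_t=\{x:\dist(x,D')\le tr_0\}$. We write $\epsilon_n$ for quantities of the form $(C/n)^n$.

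For $g\in L^2(\Sp)$, let $U_g$ be the total field for $\Lo'$ with the Herglotz incident wave $v_g(x)=\int_{\Sp}e^{\ii kx\cdot\theta}g(\theta)\,d\theta$. We use two standard facts. First, if $\varrho$ is radiating and $\Lo'\varrho=f$ has compact support, Green's formula gives
\begin{equation}\label{eq:recip}
\int fU_g\,dx=c_k\int_{\Sp}\varrho_\infty(-\theta)g(\theta)\,d\theta,\qquad c_k\ne0 .
\end{equation}
Second, the identity $\overline{H^{(1)}_m}=2J_m-H_m^{(1)}$ shows that, outside a disc,
\begin{equation}\label{eq:conj}
\overline\varrho=v_g+\text{a radiating solution},\qquad\text{with }\|g\|_{L^2}\le C\|\varrho_\infty\|_{L^2}.
\end{equation}
In particular, if $q$ is real, then $\overline{U_g}=U_{g^*}$ with $\|g^*\|_{L^2}\le C\|g\|_{L^2}$.

\subsection{An inequality for total fields}

The next lemma is an analogue of the Bernstein--Walsh and Nikolskii inequalities for polynomials.

\begin{lemma}\label{lem:nik}
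For all $g\in L^2(\Sp)$, we have $\sup_{G_2}|U_g|\le Cr_0^{-2}\|U_g\|_{L^1(D')}+\epsilon_n\|g\|_{L^2}$.
\end{lemma}

\begin{proof}
By \eqref{eq:forward} and the bound $|J_m(t)|\le(t/2)^{|m|}/|m|!$, the Fourier modes $|m|>n$ of $g$ contribute at most $\epsilon_n\|g\|_{L^2}$ to $U_g$ on $B_R$. So we may assume that $g$ has only modes $|m|\le n$, and that $U=U_g$ satisfies $\sup_{G_2}|U|=1$.

Caccioppoli's inequality and interior estimates give $\|U\|_{H^1(D')}\le C/r_0$, and $\E(U)\le C/r_0$ on $\p G_1$. The function $U-v_g$ is the radiating solution of
\[
(\Delta+k^2)(U-v_g)=-\dvg((\sigma'-1)\nabla U)-k^2(\tilde q-1)U .
\]
Hence $\|v_g\|_{L^2(D)}\le C/r_0$. Now $D$ contains a disc centred at $0$, and $J_m(t)\sim(t/2)^m/m!$ locally uniformly as $m\to\infty$. Comparing mode by mode gives $\|v_g\|_{H^2(B_{8R})}\le C^n$. By \eqref{eq:forward}, $\E(U)\le C^n$ on $\p B_{2R}$.

Let $\omega$ be harmonic in $B_{2R}\setminus\overline{D'}$, equal to $0$ on $\p D'$ and to $1$ on $\p B_{2R}$. Lemma \ref{lem:sub} and the maximum principle give
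\[
r_0\E(U)\le Ce^{Cn\omega}\quad\text{in }B_{2R}\setminus G_1 .
\]
Each point of $\p D'$ is the vertex of a sector of angle $a$ and fixed radius contained in $D'$. Comparison with harmonic measure in the complementary sector gives $\omega(x)\le C\dist(x,D')^\lambda$. Thus $n\omega\le C$ on $G_5\setminus G_1$, and integrating the gradient gives $|U|\le C$ on $G_5$.

Choose $x\in G_2$ with $|U(x)|=1$. The disc $B=B(x,3r_0)$ lies in $G_5$, and $B\cap D'$ contains a disc of radius $cr_0$. We claim that $\|U\|_{L^1(B\cap D')}\ge cr_0^2$, which proves the lemma. If not, rescale $B$ to $B_3$ along a sequence of counterexamples with $n\to\infty$. By the De Giorgi--Nash estimate, a subsequence converges locally uniformly to a solution of $\dvg(\sigma_*\nabla U_*)=0$ with $|U_*(0)|=1$. The limit vanishes on the limit of the rescaled sets $B\cap D'$, and $\sigma_*=1$ elsewhere. So $U_*$ is harmonic in $B_3$ and vanishes on an open set, a contradiction.
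\end{proof}

\subsection{Proof of Theorem \ref{th:opt}}

\emph{Step 1: an approximate field with the exact far-field pattern.} Put $\tilde u(x)=u(x/(1+h))$. Then $\Lo'\tilde u=O(h)$ on $B_{2R}$. By Lemma \ref{lem:corner} and the rescaled edge estimates, $|\nabla^ju|\le Cr^{\eta-j}$ for $1\le j\le3$ in $B_{2R}\setminus\overline D$, where $r$ is the distance to the vertices of $D$. Let $d(x)$ be the distance to the vertices of $D'$. If $x\notin D'$, the segment from $x/(1+h)$ to $x$ misses $D$. Since $h\le r_0^2$, it follows that
\begin{equation}\label{eq:diff}
|\nabla^j(u-\tilde u)|\le Chd^{\eta-1-j},\quad 0\le j\le2,\qquad\text{in }(B_{2R}\setminus\overline{D'})\cap\{d\ge r_0/2\}.
\end{equation}

Take a real cut-off $\chi$ with $\chi=1$ for $d\le r_0/2$, $\chi=0$ for $d\ge r_0$, and $|\nabla^j\chi|\le Cr_0^{-j}$. Outside $D'$ set $\varphi=(1-\chi)(u-\tilde u)$. We extend $\varphi$ into $D'$ edge by edge. On an edge of length $L$, use the arclength $s\in(0,L)$ and the outer normal coordinate $t$. For $t>0$ put
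\[
\varphi(s,-t)=\chi_0\Big(\frac t{s(L-s)}\Big)\big((2+\g^{-1})\varphi(s,t)-(1+\g^{-1})\varphi(s,2t)\big).
\]
Here $\chi_0$ is a fixed real cut-off equal to $1$ near $0$. Its support is so small that the regions belonging to different edges lie in $D'$ and are disjoint. Elsewhere in $D'$ put $\varphi=0$.

The function $\varphi$ satisfies both transmission conditions and vanishes for $d\le cr_0$. On each side of $\p D'$ it obeys the bounds in \eqref{eq:diff}. Hence $u_0=\tilde u+\varphi$ equals $u$ outside $G_1$, and $F=\Lo'u_0$ is a function with
\[
|F|\le Chr_0^{\eta-3}=C\delta .
\]
Its exterior part $F_e=(1-\chi_{D'})F$ is supported in $\{d\le r_0\}$.

\emph{Step 2: moving the source inside.} The support of $F_e$ has area at most $Cr_0^2$. By Lemma \ref{lem:nik},
\[
\Big|\int F_eU_g\Big|\le C\delta\|U_g\|_{L^1(D')}+\epsilon_n\|g\|_{L^2}.
\]
Apply the Hahn--Banach theorem to the subspace $\{(U_g|_{D'},g)\}$ of $L^1(D')\times L^2(\Sp)$. It gives a function $f$, vanishing outside $D'$, with
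\[
|f|\le C\delta,\qquad\Big|\int(f-F_e)U_g\Big|\le\epsilon_n\|g\|_{L^2}\quad\text{for all }g .
\]
In the real case $F$ is real and $\overline{U_g}=U_{g^*}$, so we may replace $f$ by $\re f$.

Let $\varrho$ be the radiating solution of $\Lo'\varrho=f-F_e$. Then $\|\varrho_\infty\|_{L^2}\le\epsilon_n$ by \eqref{eq:recip}, and $|\varrho|\le C\delta$ on $B_{2R}$ by \eqref{eq:forward}. The function $u_1=u_0+\varrho$ has incident wave $u^i$ and far-field pattern $u_\infty+\varrho_\infty$. Moreover $f_1=\Lo'u_1$ vanishes outside $D'$, and $|f_1|+|u_1-\tilde u|\le C\delta$ in $D'$. For small $\delta$, $u_1$ is therefore bounded away from zero in $D'$. In the real case, so is $\re u_1$.

\emph{Step 3: the coefficient.} If $\im q>0$ in $D$, put $q'=\tilde q-f_1/(k^2u_1)$ in $D'$. Then $\im q'\ge0$ for small $\delta$, and $u'=u_1$.

In the real case put $q'=\tilde q-f_1/(k^2\re u_1)$ in $D'$. Here $\Lo'(\overline\varrho-\varrho)=0$, so \eqref{eq:conj} gives $\overline\varrho-\varrho=U_g$ with $\|g\|_{L^2}\le\epsilon_n$. Thus $|\im u_1|\le\epsilon_n$ in $D'$, and
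\[
\dvg(\sigma'\nabla u_1)+k^2q'u_1=-\ii f_1\frac{\im u_1}{\re u_1}=O(\epsilon_n).
\]
By \eqref{eq:forward}, $u'-u_1$ and its far-field pattern are $O(\epsilon_n)$.

In both cases $|q'-\tilde q|\le C\delta$, $\|u_\infty-u'_\infty\|_{L^2}\le\epsilon_n$ and $\dH(D,D')\ge c\delta n^{-\beta}$. Since $\varphi$ vanishes near the vertices, Lemma \ref{lem:corner} applied to $u'-u_0$ gives $K'=(1+h)^{-\eta}K+O(\delta+\epsilon_n)$. Fix $\delta$ small in terms of $\delta_0$, and take $n=\lceil2N\rceil$. Then $\epsilon_n\le\e$ for small $\e$. \qed

\begin{proposition}\label{prop:example}
Fix $\g\neq1$ and a real value of $q|_D$. If $k\operatorname{diam}D$ is small enough, some Herglotz incident wave has a real total field that is positive on $\overline D$ and has $K\ne0$ at every vertex.
\end{proposition}

\begin{proof}
Here $U_g$ refers to $\Lo$. Let $B$ be a disc, and let $f\in L^2(B)$ annihilate all $U_g$. By \eqref{eq:recip}, Rellich's lemma and unique continuation, the radiating solution of $\Lo\varrho=f$ vanishes outside $B$. So $f$ annihilates every solution defined near $\overline B$. Such solutions are therefore limits of fields $U_g$ in $L^2(B)$, and hence locally uniformly. Real solutions are limits of the fields $\re U_g=U_{(g+g^*)/2}$.

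Solve the Dirichlet problem with boundary value $1$ in a disc of radius $2\operatorname{diam}D$ centred in $D$. The solution is close to $1$ when $k\operatorname{diam}D$ is small. So some real $U_g$ is positive on $\overline D$.

Next, solve the Dirichlet problem with boundary value $r^\eta\phi_1$ in a disc of small radius $\rho$ about a vertex. By rescaling and Lemma \ref{lem:corner}, the solution has $K=1+O(\rho^2)$. By the same lemma, $K$ is continuous under locally uniform convergence of solutions. Hence each singularity coefficient is a non-zero linear functional on the space of real $U_g$. A small perturbation of the positive field avoids the finitely many kernels.
\end{proof}

\section{Homogeneous scatterers: invisibility and Lipschitz stability}\label{sec:hom}

Now let $(D;\g,q)\in\mathcal D_0$. We write $q$ for its value in $D$ and put $\mu=k^2q/\g$, so that $\Delta u+\mu u=0$ in $D$.

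\subsection{Vekua's representation}

We use the following theorem \cite[Chapter I]{V}. Let $\Omega\subset\C$ be simply connected, let $\Omega^*$ be its complex conjugate, and let $p\in\Omega$. The solutions of $\Delta u+\mu u=0$ in $\Omega$ are exactly the functions $u(z)=U(z,\bar z)$ with
\begin{equation}\label{eq:vekua}
\begin{split}
U(z,\zeta)=F(z)+G(\zeta)&-\int_p^z\p_sJ_0\big(\sqrt{\mu(z-s)(\zeta-\bar p)}\big)F(s)\,ds\\
&-\int_{\bar p}^\zeta\p_sJ_0\big(\sqrt{\mu(z-p)(\zeta-s)}\big)G(s)\,ds,
\end{split}
\end{equation}
where $F$ is holomorphic in $\Omega$, $G$ is holomorphic in $\Omega^*$, and $F(p)=G(\bar p)$. The function $U$ is determined by $u$, and $F(z)=U(z,\bar p)-u(p)/2$.

The kernels are power series in $\mu$. The statement remains true for vector solutions when $\mu$ is a lower triangular $2\times2$ matrix. To see this, represent the first component and insert its $F,G$ in the matrix formula. Subtracting the result leaves a scalar equation for the second component.

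Near $p$, \eqref{eq:vekua} says that $u$ is obtained from $F(z)+G(\bar z)$ by applying, along each ray from $p$, the operator
\[
\V_\mu\varphi(t)=\varphi(t)+t\int_0^tH(t,s)\varphi(s)\,ds,\qquad H(t,s)=-t^{-1}\p_sJ_0\big(\sqrt{\mu t(t-s)}\big).
\]
The kernel $H$ is entire, and $H(t,t)=-\mu/4$.

Take coordinates $z=p+e(t+\ii y)$ with $|e|=1$. We record the Cauchy data of $u$ on the line $y=0$ as
\[
\sd(t)=u(t,0),\qquad\sn(t)=\int_0^tu_y(s,0)\,ds .
\]
Put $E(t)=F(p+et)-G(\bar p+\bar et)$. Differentiation in the polar angle gives $\sn'=\ii t^{-1}\V_\mu(tE')$. Since $E(0)=0$, integration by parts gives $\sn=\ii\W_\mu E$, where
\[
\W_\mu E(t)=E(t)+\int_0^t\Big[sH(s,s)-\int_s^t\p_s\big(sH(\tau,s)\big)\,d\tau\Big]E(s)\,ds .
\]
Each of $\V_\mu,\W_\mu$ is the identity plus a Volterra operator whose kernel is entire and equals $-\mu t/4$ on the diagonal. Their inverses have the same form, with diagonal value $\mu t/4$. We obtain
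\begin{equation}\label{eq:FG}
2F(p+et)=\V_\mu^{-1}\sd-\ii\W_\mu^{-1}\sn,\qquad 2G(\bar p+\bar et)=\V_\mu^{-1}\sd+\ii\W_\mu^{-1}\sn .
\end{equation}
If the interior field has data $(\sd,\sn)$ on an edge, then the exterior field has data $(\sd,\g\sn)$.

\subsection{Continuation across a corner implies invisibility}

\begin{proposition}\label{prop:entire}
Let $0$ be a vertex of $D$, and let $\Sigma$ be an infinite open sector with vertex $0$ and opening greater than $\pi$. Suppose that $\Delta v+k^2v=0$ in $\Omega=B_\rho\cup\Sigma$ and $v=u$ in $B_\rho\setminus\overline D$, for some $\rho>0$. Then $\nabla v(0)=0$, and $v$ extends to a solution in $\R^2$.
\end{proposition}

\begin{proof}
The Cauchy data of $u|_D$ on an edge through $0$ are analytic at $0$. By the Cauchy--Kowalevski and Holmgren theorems, $u|_D$ extends to a solution in a neighbourhood of $0$. Tangential derivatives along the two edges give $\nabla u|_D(0)=\nabla v(0)$. Normal derivatives give $\g\nabla u|_D(0)=\nabla v(0)$. Hence $\nabla v(0)=0$.

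Let $(F,G)$ represent $u|_D$ and let $(f,g)$ represent $v$, both with base point $0$. Let $e_1,e_2$ be the directions of the two edges. By a \emph{Volterra term} we mean a finite sum of integrals $\int_0^zH_1(z,s)\varphi(\tau s)\,ds$, with $H_1$ entire, $|\tau|=1$ and $\varphi\in\{f,g\}$. Apply \eqref{eq:FG} to both fields. For $j=1,2$ and $z$ near $0$,
\begin{align*}
2F(z)&=(1+\g^{-1})f(z)+(1-\g^{-1})g(\bar e_j^{\,2}z)+\text{a Volterra term},\\
2G(z)&=(1+\g^{-1})g(z)+(1-\g^{-1})f(e_j^2z)+\text{a Volterra term}.
\end{align*}
Put $\omega=(e_2/e_1)^2$, so that $\omega\ne1$. Subtracting the equations for $j=1,2$ shows that $f(\omega z)-f(z)$ and $g(\omega z)-g(z)$ are Volterra terms. The same then holds with any power of $\omega$.

Let $\pi+2\delta$ be the opening of $\Sigma$. Choose $J$ so that $1,\omega,\dots,\omega^J$ leave no gap longer than $\pi$ on the unit circle. For each $\tau\in\Sp$ there are then $0\le j(\tau),j^*(\tau)\le J$ such that $\omega^{j(\tau)}\tau t\in\Sigma$ and $\omega^{j^*(\tau)}\tau t\in\Sigma^*$ whenever $|\arg t|<\delta$. Consider the $\ell^\infty(\Sp)^2$-valued functions
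\[
\Phi(t)=\big(f(\tau t),g(\tau t)\big)_{\tau},\qquad
\Phi_0(t)=\big(f(\omega^{j(\tau)}\tau t),g(\omega^{j^*(\tau)}\tau t)\big)_\tau .
\]
The second is holomorphic in the star-shaped domain $T=B_\rho\cup\{|\arg t|<\delta\}$. Near $t=0$ we have shown that
\[
\Phi(t)=\Phi_0(t)+\int_0^t\mathbf H(t,s)\Phi(s)\,ds,
\]
where $\mathbf H$ is entire with values in the bounded operators on $\ell^\infty(\Sp)^2$. Picard iteration converges locally uniformly in $T$ and continues $\Phi$ to $T$. So $f$ and $g$ continue from $B_\rho$ to every sector of opening $2\delta$. These continuations agree on overlaps, because they agree near $0$. Thus $f$ and $g$ are entire, and \eqref{eq:vekua} extends $v$ to $\R^2$.
\end{proof}

\begin{corollary}\label{cor:shape}
Assume $u_\infty\not\equiv0$.
\begin{enumerate}
\item If $(D';\g',q')\in\mathcal D_0$ and $u'_\infty=u_\infty$, then $D'=D$.
\item On any edge of $D$, the Cauchy data $(\sd,\sn)$ of $u|_D$ do not extend analytically to either endpoint.
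\end{enumerate}
\end{corollary}

\begin{proof}
(1) Suppose $D\ne D'$. Then some vertex $x_c$ of the convex hull of $D\cup D'$ is a vertex of one polygon, say $D$, and lies outside $\overline{D'}$. By Rellich's lemma and analyticity, $u=u'$ outside the hull, and in $B(x_c,\rho)\setminus\overline D$ for small $\rho$. Apply Proposition \ref{prop:entire} to $v=u'$ and the exterior sector of the hull at $x_c$. It shows that the scattered field extends to an entire radiating solution. Such a solution is zero, so $u_\infty\equiv0$, a contradiction.

(2) Otherwise the Cauchy--Kowalevski and Holmgren theorems extend the exterior field to a disc about that endpoint. Proposition \ref{prop:entire}, with the exterior sector of $D$, gives the same contradiction.
\end{proof}

\subsection{An overdetermined problem in the polygon}

On each edge $\Gamma_j$ fix an interior point $p_j$ and coordinates $z=p_j+e_j(t+\ii y)$ with $D\subset\{y>0\}$. In this subsection $u$ denotes the interior field. The next result gives both the uniqueness of the constants and the injectivity of the linearized problem.

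\begin{proposition}\label{prop:rigid}
Assume $u_\infty\not\equiv0$. Let $\mu',m,b\in\C$, and let $V_j$ be a real affine function on each edge $\Gamma_j$. Suppose that $w$ is analytic in $D$ up to the open edges, that $\Delta w+\mu'w+mu=0$ in $D$, and that
\begin{equation}\label{eq:over}
w=(\g-1)V_ju_y,\qquad \g w_y=(\g-1)(V_ju_t)_t+k^2(q-1)V_ju+bu_y\quad\text{on each }\Gamma_j .
\end{equation}
Then all $V_j$ vanish and $b=m=0$.
\end{proposition}

\begin{proof}
Let $x_1$ be an endpoint of an arbitrary edge $\Gamma_1$, and let $\Gamma_2$ be an edge that does not end at $x_1$. By convexity, $x_1$ is not on the line of $\Gamma_2$. Let $(\sd_j,\sn_j)$ and $(\dot\sd_j,\dot\sn_j)$ be the data of $u$ and $w$ on $\Gamma_j$, regarded as holomorphic functions of $z=p_j+e_jt$. Put
\[
P_j=\sd_j-\ii\sn_j,\qquad \dot P_j=\dot\sd_j-\ii\dot\sn_j,\qquad Y_j=\sd_j+\ii\g\sn_j,\qquad X=(\sd_1,\sn_1).
\]
We shall transport the data from $\Gamma_2$ to $\Gamma_1$. If the conclusion fails, this produces a Volterra equation that makes $X$ analytic at $x_1$.

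\emph{Step 1: continuation of the data on $\Gamma_2$.} Let $\widetilde D$ be the union of $D$, a small disc about $p_2$, and a thin neighbourhood of the open edge $\Gamma_1$. Choose it simply connected and such that $u,w$ extend to it. Apart from the disc, it lies on the same side of the line of $\Gamma_2$ as $D$.

Let $F_j$ be the function $F$ in \eqref{eq:vekua} for $u$ with base point $p_j$. It is holomorphic in $\widetilde D$. The exterior field is a solution in the whole half-plane beyond $\Gamma_2$, and it extends to a disc about $p_2$. Its function $G$, written in the variable $t$ as in \eqref{eq:FG}, is therefore holomorphic for $\im t>0$ and near $t=0$. As a function of $z=p_2+e_2t$ we call it $g_2$; it is holomorphic in $\widetilde D$ and near $x_1$. By \eqref{eq:FG},
\begin{equation}\label{eq:system2}
\V_\mu^{-1}\sd_2-\ii\W_\mu^{-1}\sn_2=2F_2,\qquad \V_{k^2}^{-1}\sd_2+\ii\g\W_{k^2}^{-1}\sn_2=2g_2 .
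\end{equation}
Since $\g+1\ne0$, this is a Volterra system of the second kind with entire kernels. It continues $\sd_2,\sn_2$ holomorphically to $\widetilde D$. By \eqref{eq:over}, $\dot\sd_2,\dot\sn_2$ continue as well.

\emph{Step 2: a calculus at $x_1$.} We now restrict all functions to the open edge $\Gamma_1$ near $x_1$. Equalities are understood modulo functions holomorphic at $x_1$. For $i\ge1$, let $O_{-i}(\varphi)$ denote a sum of terms
\[
\int_{z_0}^z(z-s)^{i-1}H_1(z,s)\varphi(s)\,ds,
\]
where $H_1$ is holomorphic near $(x_1,x_1)$, $z_0\in\Gamma_1$ is close to $x_1$, and $\varphi$ runs through the listed functions. In $O_0(\varphi)$ we also allow holomorphic multiples of $\varphi$. In $O_1(\varphi)$ we further allow holomorphic multiples of $\varphi'$. We write $\p^{-1}=\int_{z_0}^z$.

A change of $z_0$ adds a holomorphic function. For entire kernels, so does replacing $z_0$ by $p_1$ or $p_2$. Orders add under composition, by Fubini's theorem and integration by parts. Finally, the identity plus an operator of order $-1$ has an inverse of the same form.

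Let $\zeta_j(z)=\bar p_j+\bar e_j^{\,2}(z-p_j)$. Then $\zeta_j(z)=\bar z$ exactly on the line of $\Gamma_j$, so $\zeta_2(x_1)\ne\zeta_1(x_1)$. By \eqref{eq:FG} and the diagonal values of the kernels,
\[
2F_j=P_j+\tfrac14(\zeta_j-\bar p_j)\mu\,\p^{-1}P_j+O_{-2}(\sd_j,\sn_j).
\]
Next take $p=p_2$ and $\zeta=\bar p_1$ in \eqref{eq:vekua}. The terms containing $G$ are entire in $z$, so
\[
F_1=F_2-\tfrac14(\bar p_1-\bar p_2)\mu\,\p^{-1}F_2+O_{-2}(F_2).
\]
These identities show first that $P_1-P_2$ has order $-1$, and then that
\begin{equation}\label{eq:transport}
P_1-P_2=\tfrac14(\zeta_2-\zeta_1)\mu\,\p^{-1}P_2+O_{-2}(\sd_1,\sn_1,\sd_2,\sn_2).
\end{equation}
The vector $(u,w)$ solves the equation with matrix $\left(\begin{smallmatrix}\mu&0\\ m&\mu'\end{smallmatrix}\right)$. The same computation applies to it, and its second component reads
\begin{equation}\label{eq:transport2}
\dot P_1-\dot P_2=\tfrac14(\zeta_2-\zeta_1)\,\p^{-1}(\mu'\dot P_2+mP_2)+O_{-2}(\sd_j,\sn_j,\dot\sd_j,\dot\sn_j;\ j=1,2).
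\end{equation}

Since $g_2$ is holomorphic at $x_1$, \eqref{eq:system2} gives $Y_2=O_{-1}(\sd_2,\sn_2)$. Solve this equation and \eqref{eq:transport} for $\sd_2,\sn_2$. The result is
\[
\sd_2=\frac\g{\g+1}P_1+O_{-1}(X),\qquad\sn_2=\frac\ii{\g+1}P_1+O_{-1}(X).
\]
Consequently
\begin{equation}\label{eq:cons}
Y_2=O_{-1}(X),\qquad P_2=P_1+O_{-1}(X),\qquad \sn_1-\sn_2=-\frac\ii{\g+1}Y_1+O_{-1}(X).
\end{equation}
Also, \eqref{eq:over} shows that $\dot\sd_j,\dot\sn_j=O_1(X)$, and that
\begin{equation}\label{eq:Pdot}
\dot P_j=-\frac{\ii(\g-1)}\g V_j\,\p_tY_j-\frac{\ii b}\g\sn_j+O_{-1}(X).
\end{equation}

\emph{Step 3: three cases.} Suppose first that some $V_j$ is not zero. Being affine, it is non-zero at an endpoint, so we may choose $\Gamma_1$ and $x_1$ with $V_1(x_1)\ne0$. By \eqref{eq:cons} and \eqref{eq:Pdot}, $\dot P_2=O_0(X)$. By \eqref{eq:transport2}, $\dot P_1=O_0(X)$. Hence $V_1\p_tY_1=O_0(X)$, and so $Y_1=O_{-1}(X)$.

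Suppose next that all $V_j$ vanish and $b\ne0$. Now $\dot\sd_j=0$ and $\dot\sn_j=b\sn_j/\g$. So \eqref{eq:transport2} gives $\sn_1-\sn_2=O_{-1}(X)$. By \eqref{eq:cons}, again $Y_1=O_{-1}(X)$.

Suppose finally that all $V_j$ and $b$ vanish and $m\ne0$. Then \eqref{eq:transport2} gives $(\zeta_2-\zeta_1)\p^{-1}P_2=O_{-2}(X)$. Divide by $\zeta_2-\zeta_1$, differentiate, and use \eqref{eq:cons}. We get $P_1=O_{-1}(X)$.

In each case, $\sd_1+\ii\kappa\sn_1=O_{-1}(X)$ with $\kappa=\g$ or $\kappa=-1$. The radiation condition has not been used so far. The argument therefore also applies to the complex conjugate fields, with conjugate constants. Conjugating its conclusion along $\Gamma_1$ gives $\sd_1-\ii\kappa\sn_1=O_{-1}(X)$. Hence $X=O_{-1}(X)$. This is a Volterra system of the second kind whose kernel and free term are holomorphic at $x_1$. So $X$ is holomorphic at $x_1$, contrary to Corollary \ref{cor:shape}(2).
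\end{proof}

\subsection{Proof of Theorem \ref{th:lip}}

(1) Corollary \ref{cor:shape} gives $D=D'$, and Rellich's lemma gives $u=u'$ outside $D$. In $D$, the function $w=u'-u$ satisfies the hypotheses of Proposition \ref{prop:rigid} with
\[
V_j=0,\qquad\mu'=k^2q'/\g',\qquad m=\mu'-\mu,\qquad b=\g(\g/\g'-1).
\]
Hence $\g=\g'$ and $q=q'$.

(2) By Rellich's lemma, $u=u^i$ outside $D$. Apply Proposition \ref{prop:entire} to $v=u^i$.

(3) We first show that the far-field pattern is a $C^1$ function of the vertices, $\g$ and $q$, with injective derivative. Let $\xi=(\xi_j)$ be a displacement of the vertices $x_j$. Choose a vector field $Z_\xi\in C_c^\infty(B_{2R})$, linear in $\xi$ and affine along each edge, with $Z_\xi(x_j)=\xi_j$. To construct it, take for each vertex the affine field that has the prescribed values there and at the two neighbouring vertices. Then patch these fields by a partition of unity near $\p D$ whose $j$-th member vanishes on the edges not ending at $x_j$.

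For small $\xi$, the diffeomorphism $\mathrm{id}+Z_\xi$ maps $D$ onto the displaced polygon. Pulling back \eqref{eq:sys} gives a problem with the fixed interface $\p D$. Its coefficients are piecewise smooth and depend smoothly on $(\xi,\g,q)$. The solution therefore depends smoothly on these parameters in $H^1_{loc}$. By elliptic regularity, the same holds in every $C^r$ norm up to compact parts of the open edges, on both sides. In particular, $u_\infty$ depends smoothly on the parameters.

Let $(\dot\xi,\dot\g,\dot q)$ be a direction in which the derivative of $u_\infty$ vanishes. Let $w$ be the derivative of the total field at fixed points off $\p D$. Outside $D$, $w$ is radiating with zero far-field pattern, so it vanishes. In $D$ it satisfies $\Delta w+\mu w+\dot\mu u=0$. To first order in the perturbation parameter $s$, the edge $\Gamma_j$ moves to $y=sV_j(t)$, where $V_j$ is the inner normal component of $Z_{\dot\xi}$. Write $u$ and $v$ for the interior and exterior fields. Differentiating the two transmission conditions gives
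\[
w+V_ju_y=V_jv_y,\qquad
\dot\g u_y+\g(w_y+V_ju_{yy}-V_j'u_t)=V_jv_{yy}-V_j'v_t .
\]
On the edge we have $v=u$, $v_y=\g u_y$, $v_{yy}=-u_{tt}-k^2u$ and $\g u_{yy}=-\g u_{tt}-k^2qu$. Substitution yields \eqref{eq:over} with $b=-\dot\g$. These Cauchy data are analytic, so $w$ is analytic up to the open edges. Proposition \ref{prop:rigid} gives $V_j=0$ for all $j$ and $\dot\g=\dot\mu=0$. The two normals at each vertex are independent. Hence $(\dot\xi,\dot\g,\dot q)=0$.

Suppose now that the Lipschitz estimate fails. Then there are pairs of distinct scatterers in $\mathcal D_0$ for which the far-field distance, divided by the left side of the estimate, tends to zero. The number of vertices is at most $2\pi/(\pi-a_M)$. So, along a subsequence, the parameter vectors $\pi_n,\pi_n'$ of the two scatterers converge to those of members of $\mathcal D_0$. No vertex is lost in the limit, because of the bounds on edges and angles. The limits have the same non-zero far-field pattern, so they coincide by (1). We label the vertices accordingly.

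The left side of the estimate is at most $C|\pi_n-\pi'_n|$. Since the far-field map is $C^1$, any limit point of $(\pi_n-\pi_n')/|\pi_n-\pi_n'|$ is a unit vector in the kernel of its derivative. This contradiction completes the proof. \qed

\end{document}
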